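\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\vol}{{\rm vol}}
\renewcommand{\Re}{\mathop{\rm Re}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\done}{\hfill$\Box$\vskip .25cm}

\begin{document}
\title{Complex Lagrangian submanifolds in a\\ Hamiltonian isotopy class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A conjecture of Thomas and Yau \cite{T}, \cite{TY} proposes that a Hamiltonian isotopy class of Lagrangians in a Calabi--Yau manifold should contain a special Lagrangian when it is stable. One way to look for this representative is the continuity method \cite{J}, \cite{Li}: keep the symplectic form, vary the complex structure, and follow a known solution. Openness comes from McLean's deformation theory \cite{Mc}. The difficulty is closedness, since the solution may become singular and the possible singularities are not classified. There are results in complex dimension two, for example \cite{LO} and \cite{St}, but on compact manifolds of higher dimension little is known beyond small perturbations.

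In this paper we carry out the continuity method, in every dimension, for complex Lagrangian submanifolds of compact irreducible hyperk\"ahler manifolds. Let $\sigma_t=\omega+i\omega_2(t)$ be a path of holomorphic symplectic structures with fixed real part and real analytic periods. Let $L$ be complex Lagrangian at one time, and suppose, as we must, that $\omega_2(t)$ stays exact on $L$. We prove that almost every member of the moduli space of $L$ can be followed along the path. Outside a discrete set of times it is a {\it smooth} complex Lagrangian, and it stays in the {\it same Hamiltonian isotopy class}. The process can be stopped only at certain times when the Picard number jumps, and if $\omega$ satisfies an explicit irrationality condition there are no such times. This is Theorem 2. No assumption is made on the length of the path, on the topology of $L$, or on the singularities of its degenerations.

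Our starting point is Hitchin's description \cite{H} of the moduli space. He showed that the periods of $\omega$ are local coordinates on it, and that they define the flat connection of a special K\"ahler structure. These coordinates also label the nearby Hamiltonian isotopy classes, so we must ask how far the complex structure can move while they are held constant. Holding them constant defines a volume-preserving flow. Because exact 1-forms are orthogonal to harmonic ones, this flow moves a submanifold, up to a bounded factor, as slowly as possible in the $L^2$ metric. We use that fact to estimate its velocity on average over the moduli space, in place of an estimate for an individual submanifold. A separate argument is needed at times when a whole component of the moduli space becomes singular. There we prove that no rational 1-cycle can vanish, and that as a result the Hamiltonian class survives.

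There are three consequences. Hitchin's moduli space, with its integral affine structure, is independent of $t$ up to closed sets of measure zero, as long as no wall is crossed (Theorem 4). For special Lagrangians on which the second cohomology restricts with rank one, we obtain existence and uniqueness along paths of Calabi--Yau structures (Theorem 5). And in a path of Lagrangian torus fibrations, almost every fibre of one fibration is Hamiltonian isotopic to a fibre of any other (Theorem 6).

For elliptic K3 surfaces the last statement is the picture of ``moving worms'' due to Kontsevich and Soibelman \cite{KS}, and for double covers of a Riemann surface the model is the theorem of Hubbard and Masur \cite{HM}. The uniqueness theorem we need combines arguments of Thomas and Yau \cite{TY} and of Solomon and Verbitsky \cite{SV}. It is the existence which is new. We do not prove the Thomas--Yau conjecture itself: we start from one special representative, and when $b_1(L)>0$ we discard a set of Hamiltonian classes of measure zero.

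\section{Complex Lagrangians and flux}

Let $X$ be a compact simply connected manifold of real dimension $4n$. A holomorphic symplectic form $\sigma$ on $X$ determines its complex structure, and a submanifold $Y$ of real dimension $2n$ is complex Lagrangian exactly when $\sigma|_Y=0$ \cite[\S2]{H}. We call $\sigma$ an {\it irreducible structure} if the complex structure is K\"ahlerian and $H^{2,0}=\C\sigma$. Its Picard number is the dimension of the space of $\beta\in H_2(X,\Q)$ with $\sigma(\beta)=0$. All Lagrangian submanifolds will be compact, connected and embedded.

Put $\omega=\Re\sigma$. An $\omega$-Lagrangian close to $Y$ is the graph of a closed 1-form in a Weinstein neighbourhood, and the class of this form is its {\it flux} $\mu\in H^1(Y,\R)$. If a path of Lagrangians has normal velocity $v$, the derivative of $\mu$ is the class of $\iota(v)\omega|_Y$. The path is induced by a Hamiltonian isotopy if and only if this class is always zero.

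The complex Lagrangians near $Y$ form a complex manifold whose tangent space is identified by $v\mapsto\iota(v)\sigma|_Y$ with the holomorphic 1-forms on $Y$. Taking real parts identifies it with the real harmonic 1-forms, so that $\mu$ is a local coordinate system \cite[Proposition 2]{H}. The lattice $H^1(Y,\Z)$ normalizes Lebesgue measure in these coordinates, and so gives a measure on the moduli space.

\begin{definition}
Let $L\subset X$ be a compact connected oriented submanifold of dimension $2n$, and $T\subset\R$ an open interval. A smooth family of irreducible structures $\sigma_t$, $t\in T$, is an admissible path for $L$ if
\begin{itemize}
\item $\Re\sigma_t=\omega$ is independent of $t$,
\item the class $[\sigma_t]\in H^2(X,\C)$ is a real analytic function of $t$,
\item $\sigma_t|_L$ is exact for all $t$.
\end{itemize}
We say that $\omega$ is generic for $L$ if every $\beta\in H_2(X,\Q)$ with $\omega(\beta)=0$ comes from $H_2(L,\Q)$.
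\end{definition}

By Moser's theorem the first condition can be arranged whenever the class of $\Re\sigma_t$ is constant. We fix an admissible path, and write $M_t$ for the space of complex Lagrangian submanifolds of $(X,\sigma_t)$ which are isotopic to $L$ as oriented submanifolds. It has complex dimension $m=b_1(L)/2$, and we denote its measure by $\vol_t$. The words ``Hamiltonian isotopic'' always refer to $\omega$ unless another form is named.

\section{The space of cycles}

The next three sections are local in time. Fix $t_*\in T$. The class $[\sigma_t]$ extends holomorphically to a disc $\Delta\subset\C$ with centre $t_*$ and coordinate $z$. By the local Torelli theorem \cite{Be}, we can pull back the Kuranishi family to get a holomorphic family ${\cal X}\rightarrow\Delta$ whose fibres have symplectic forms $\sigma_z$ with these periods. Over the real axis it is isomorphic to the given family. We may therefore identify ${\cal X}$ smoothly with $X\times\Delta$, in such a way that $\sigma_z$ is the given form for real $z$.

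Choose a Hermitian form $h$ on ${\cal X}$ whose restriction $h_z$ to each fibre is K\"ahler. We shrink $\Delta$ whenever convenient. The letter $C$ denotes a constant which depends only on these data and on $L$, and $a\asymp b$ means $C^{-1}a\le b\le Ca$.

Consider the Barlet space \cite{Ba} of effective $n$-cycles in the fibres of ${\cal X}$ with homology class $[L]$. Their volumes are bounded, so this space is proper over $\Delta$ \cite{Fu}. Let $B$ be the normalization of the union of those irreducible components which contain a submanifold isotopic to $L$. After shrinking $\Delta$ there are finitely many of them. Write $Y_b$ for the cycle given by $b\in B$, and $P\subset B$ for the dense Zariski open set where $Y_b$ is a submanifold with multiplicity one.

For $b\in P$ the restriction of $\sigma_z$ to $Y_b$ is holomorphic and exact, and hence zero. We use the theorem of Voisin \cite{V} that a complex Lagrangian deforms without obstruction wherever the symplectic form stays exact on it. It says that $P\rightarrow\Delta$ is a submersion of complex manifolds, whose fibre over a real point $t$ is $M_t$. Thus $B$ has pure dimension $m+1$, and each of its fibres has pure dimension $m$.

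A tangent vector $W$ to $P$ at $b$ defines a normal field $W^\perp$ along $Y_b\subset{\cal X}$. We give it the norm
$$|W|^2=(n+1)\int_{Y_b}|W^\perp|^2\,h^n.$$
The associated positive $(1,1)$-form $G$ on $P$ is the integral of $h^{n+1}$ over the fibres of the universal family.

We can express $G^m$ in the same way. Take the fibre product over $P$ of $m$ copies of the universal family, and let $Z$ be its closure in $B\times{\cal X}^m$. This is an analytic space, proper over $B$, with fibres of dimension at most $nm$. If $F_1,\dots,F_m$ are the projections to ${\cal X}$, then by Fubini's theorem
\begin{equation}
G^m=\int_{Z/P}\Theta,\qquad \Theta=F_1^*h^{n+1}\wedge\dots\wedge F_m^*h^{n+1}.
\label{theta}
\end{equation}
The advantage of this formula is that $\Theta$ is smooth on the whole of $Z$, however singular the cycles become.

Let $P_\R$ be the part of $P$ over the real axis. All the corresponding submanifolds are $\omega$-Lagrangian, and $(t,\mu)$ are local coordinates on $P_\R$. We define
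$$V=\partial/\partial t$$
in these coordinates. This vector field is globally defined, because it is the unique lift of $\partial/\partial t$ whose normal velocity $v$ in $X$ makes $\iota(v)\omega|_Y$ exact. Its trajectories are Hamiltonian isotopies, and its flow preserves the measures $\vol_t$ wherever it is defined.

\begin{prop}
If $\Delta$ is small enough, then $\vol_t\asymp G^m|_{M_t}$. Moreover, for $v$ tangent to $M_t$ at $Y$,
\begin{equation}
|v|^2\le C\,|\langle d\mu(v),d\mu(Iv)\rangle|,
\label{tame}
\end{equation}
where $I$ is the complex structure of $M_t$ and $\langle a,b\rangle=\int_Y a\wedge b\wedge h_{t_*}^{n-1}$.
\end{prop}
\pf The form $\omega$ identifies the normal space of any Lagrangian plane with the dual of that plane, with uniform bounds since the bundle of such planes is compact. So $|v|$ is comparable to the $L^2$ norm of the harmonic form $\iota(v)\omega|_Y$.

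If we used $h_t$ in place of $h_{t_*}$, the pairing on harmonic forms would be a constant multiple of the K\"ahler form of the $L^2$ metric. Replacing $h_t$ by $h_{t_*}$ changes it by at most $C|t-t_*|\,\|a\|\,\|b\|$. This proves (\ref{tame}). It also shows that the Pfaffian of the pairing in an $L^2$-orthonormal basis is bounded above and away from zero. In an integral basis its absolute value depends only on $L$ and the class of $h_{t_*}$, so the two volumes are comparable.\done

In particular, by (\ref{theta}), $M_t$ has finite volume.

\section{The flow}

The singular cycles have real codimension at least two in $B$. This alone does not make the trajectories of $V$ avoid them, since $V$ is not defined there and may be unbounded nearby. The following inequality gives the control we need.

\begin{prop}
For every smooth real function $\chi$ on $P$, at every point of $P_\R$,
\begin{equation}
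|V\chi|^2\; i\,dz\wedge d\bar z\wedge G^m\le C\, i\,\partial\chi\wedge\bar\partial\chi\wedge G^m.
\label{key}
\end{equation}
\end{prop}
\pf Let $W$ be any lift of $\partial/\partial t$ to a point $Y$ of $P_\R$, and let $w$ be its normal velocity in $X$. Then $W^\perp$ is the class of $(w,\partial/\partial t)$ in the normal bundle of $Y$ in $X\times\Delta$. The volume of $Y$ is bounded above and below, so
$$|W|^2\asymp 1+\|\iota(w)\omega\|^2_{L^2(Y)}.$$
For $W=V$ the 1-form here is exact, say $du$. In general $W-V$ is tangent to $M_t$, and so
$$\iota(w)\omega|_Y=du+a$$
with $a$ harmonic. The two terms are orthogonal, and therefore
\begin{equation}
|V|\le C|W|.
\label{min}
\end{equation}
No property of the geometry of $Y$ other than its volume enters the constant.

We apply this to the lift $H$ which is $G$-orthogonal to the fibre. Choose $(1,0)$-covectors $e_1,\dots,e_m$ which annihilate $H$, such that
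$$G=A\,i\,dz\wedge d\bar z+\sum i\,e_j\wedge\bar e_j,\qquad A\asymp|H|^2.$$
Writing $\partial\chi=\chi_0\,dz+\sum\chi_je_j$ and expanding gives
$$i\,\partial\chi\wedge\bar\partial\chi\wedge G^m=\Big(|\chi_0|^2+A\sum_{j=1}^m|\chi_j|^2\Big)\,i\,dz\wedge d\bar z\wedge G^m.$$
On the other hand $V\chi=H\chi+(V-H)\chi$. Here $|H\chi|\le2|\chi_0|$, while $V-H$ is tangent to the fibre and $|V-H|^2\le CA$ by (\ref{min}). So $|V\chi|^2$ is at most $C$ times the expression in brackets.\done

Now we choose $\chi$. Patch together, by a partition of unity, sums of squared moduli of local generators of the ideal of $B\setminus P$. After scaling, this gives a function $\Psi$ on $B$ with $0\le\Psi<e^{-1}$ which vanishes exactly on $B\setminus P$. Put
$$\chi=\log(-\log\Psi).$$
Over a compact subset of $\Delta$, this is a proper function on $P$.

\begin{prop}
There is a discrete set $\Sigma\subset\Delta$ such that $\int_{M_t}|V\chi|^2\,d\vol_t$ is locally bounded for real $t\notin\Sigma$.
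\end{prop}
\pf By Hironaka's theorem there is a resolution $\tilde Z\rightarrow Z$, an isomorphism over $P$, on which the ideal of $B\setminus P$ defines a divisor with simple normal crossings. The manifold $\tilde Z$ and the intersections of components of this divisor are proper over $\Delta$. Their critical values form an analytic set of measure zero, which we take as $\Sigma$.

Near a point of $\tilde Z$ which does not lie over $\Sigma$ there are coordinates $z,x_1,\dots,x_N$ in which
$$\Psi=e^{f}|x_1|^{2k_1}\cdots|x_l|^{2k_l}$$
with $f$ smooth and $k_j>0$. In these coordinates
$$|\partial\chi|^2=\frac{|\partial\log\Psi|^2}{(\log\Psi)^2}\le C'\Big(1+\sum_{j=1}^l\frac{1}{|x_j|^2(\log|x_j|)^2}\Big)$$
for a constant $C'$ depending on the chart. The right hand side is integrable in $x$ and independent of $z$. Since $\Theta$ is smooth, the integral of $i\,\partial\chi\wedge\bar\partial\chi\wedge\Theta$ over the fibres of $\tilde Z\rightarrow\Delta$ is a locally bounded multiple of $i\,dz\wedge d\bar z$ outside $\Sigma$. By (\ref{theta}) it equals the integral of $i\,\partial\chi\wedge\bar\partial\chi\wedge G^m$ over the fibres of $P\rightarrow\Delta$. Propositions 1 and 2 complete the proof.\done

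Call a time {\it regular} if it lies in an open interval $T_0\subset T$ such that, for every $s\in T_0$, almost every trajectory of $V$ starting in $M_s$ exists throughout $T_0$. Let $E\subset T$ be the set of times which are not regular.

\begin{theorem}
The set $E$ is closed and discrete in $T$. If an interval does not meet $E$, then almost every trajectory starting at a given time in that interval exists throughout it.
\end{theorem}
\pf We use a standard argument for measure-preserving flows (compare \cite{A}). Let $[s,s']$ be an interval in $\Delta\setminus\Sigma$. For $Y\in M_s$ let $Y_t$ be its trajectory, and let $\tau(Y)\le s'$ be the supremum of the times up to which it exists. The flow is injective and preserves measure on its domain, so
$$\int_{M_s}\int_s^{\tau(Y)}\Big|\frac{d}{dt}\chi(Y_t)\Big|^2dt\,d\vol_s\le\int_s^{s'}\int_{M_t}|V\chi|^2\,d\vol_t\,dt<\infty.$$
Hence $\chi$ is bounded along almost every trajectory. Such a trajectory stays in a compact subset of $P$, and so exists on $[s,s']$. The same holds backwards in time.

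Thus the real points of $\Delta\setminus\Sigma$ are regular. As $t_*$ was arbitrary, $E$ has no accumulation point in $T$. The last statement follows by composing the flows over countably many short intervals.\done

\section{Singular times}

Let $B_*$ be the fibre of $B$ over $t_*$. It may have components which consist entirely of singular cycles, and then a set of trajectories of positive measure can run into it. This section shows how to continue them.

\begin{definition}
A wall is a time $t\in E$ at which the Picard number of $(X,\sigma_t)$ is greater than its minimum on $T$.
\end{definition}

A nonzero analytic function has countably many zeros, so the minimum is the dimension of the space of rational classes annihilated by every $\sigma_t$. If $\omega$ is generic for $L$ there are no walls, for a class annihilated by one $\sigma_t$ comes from $L$, and is then annihilated by all of them.

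For the next two propositions we assume that the Picard number at $t_*$ is minimal, and we let $D$ be a component of $B_*$ which does not meet $P$.

Resolve the universal cycle over $B$, without changing it over $P$, so that the inverse image of $B\setminus P$ is a divisor with simple normal crossings. Call the result ${\cal Y}\rightarrow B$. Every point of $D$ outside a proper analytic subset has a polydisc neighbourhood $N\subset B$, with coordinates $(w,\zeta)\in\C\times\C^m$, which has the following properties.
\begin{itemize}
\item $z=t_*+w^k$ for some $k\ge1$, and $N\cap P=\{w\ne0\}$.
\item Every stratum of the divisor $w=0$ in ${\cal Y}|_N$ is submersive over the $\zeta$-polydisc.
\item The supports $K_\zeta\subset X$ of the cycles $Y_{(0,\zeta)}$ form a topologically trivial family.
\end{itemize}
The first holds because $B$ is normal, the second by Sard's theorem, and the third by generic topological triviality \cite{Ve}.

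Choose a compact neighbourhood $U$ of $K_0$ in $X$ which is a manifold with boundary and deformation retracts onto $K_0$. Shrink $N$ so that all its cycles lie in the interior of $U$. By the third property, each inclusion $K_\zeta\subset U$ is a homotopy equivalence.

The cycle $Y_{(0,\zeta)}$ is a limit of Lagrangians, so $\sigma_{t_*}$ vanishes on the smooth part of $K_\zeta$. It then vanishes on every stratum of a Whitney stratification, and hence on every subanalytic 2-chain in $K_\zeta$. In particular it annihilates $H_2(U,\Q)$. By the assumption on the Picard number, {\it every} $\sigma_z$ annihilates $H_2(U,\Q)$. This is the only use we make of that assumption. Applying a real continuous linear right inverse of $d$, we can write
$$\sigma_z=d\lambda_z\quad\hbox{on }U,$$
where $\lambda_z$ is smooth in $z$ and $\Re\lambda_t$ is independent of the real parameter $t$.

For $b\in N\cap P$ put
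$$\Pi(b)=[\lambda_z|_{Y_b}]\in H^1(Y_b,\C).$$
Its derivative along a fibre of $P\rightarrow\Delta$ is $v\mapsto[\iota(v)\sigma_z]$, so $\Pi$ is holomorphic in $\zeta$. On $P_\R$, the real part of $\Pi$ agrees locally with $\mu$ up to a constant. Similarly, integrating $\lambda_{t_*}$ over subanalytic 1-cycles in $K_\zeta$ defines a class
$$c(\zeta)\in H^1(K_\zeta,\C)=H^1(U,\C).$$

\begin{prop}
Trivialize the spaces $H^1(Y_b,\C)$ by the Gauss--Manin connection over $w=re^{i\theta}$, $r>0$, $0\le\theta\le2\pi$. Let $\Pi_0(\zeta)$ be the restriction of $c(\zeta)$ to $Y_b$. Then
\begin{itemize}
\item[(i)] $\Pi(re^{i\theta},\zeta)\rightarrow\Pi_0(\zeta)$ as $r\rightarrow0$, with all derivatives in $\zeta$, uniformly in $\theta$ and locally uniformly in $\zeta$;
\item[(ii)] the derivative of $\Re\Pi_0$ is invertible outside a proper real analytic subset;
\item[(iii)] the restriction $H^1(U,\R)\rightarrow H^1(Y_b,\R)$ is surjective.
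\end{itemize}
\end{prop}
\pf (i) Near each point of the divisor, ${\cal Y}$ has coordinates $(x,\zeta)$ in which $w$ is a monomial in $x$. The coordinate vector fields of $\zeta$ therefore have local lifts which annihilate $w$. Patching and integrating these, we get a diffeomorphism, compatible with $w$, from ${\cal Y}|_N$ to the product of ${\cal Y}_0=\{\zeta=0\}$ with the $\zeta$-polydisc. In the same way the rotation of $w$ lifts to a smooth flow on ${\cal Y}_0$, since locally we can rotate one of the variables in the monomial. Pulling back $\lambda_z$ by these maps gives a family of smooth 1-forms $\Lambda_{\theta,\zeta}$ on ${\cal Y}_0$, depending smoothly on $\theta$ and $\zeta$.

For small $\epsilon$ the compact semianalytic set $w^{-1}[0,\epsilon]\subset{\cal Y}_0$ deformation retracts onto $w^{-1}(0)$. So a class $\gamma\in H_1(w^{-1}(\epsilon),\Z)$ is joined to a cycle $\gamma_0$ in $w^{-1}(0)$ by a subanalytic 2-chain $\Gamma$ in this set. We may assume that $\Gamma$ has no 2-simplex in $w^{-1}(0)$. By Stokes' theorem
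$$\Pi(re^{i\theta},\zeta)(\gamma)-\int_{\gamma_0}\Lambda_{\theta,\zeta}=\int_{\Gamma\cap\{0<w\le r\}}d\Lambda_{\theta,\zeta}.$$
Since $\Gamma$ has finite area, the right hand side tends to zero in the sense required.

The form $\Lambda_{\theta,\zeta}$ is closed on each component of the normal crossing fibre, so its integral over $\gamma_0$ depends only on the homology class of $\gamma_0$ there. It is thus the period of $\lambda_{t_*}$ on a subanalytic cycle in $K_\zeta$ which is homologous in $U$ to $\gamma$. This period is $c(\zeta)(\gamma)$.

(ii) By (i), $\Pi_0$ is holomorphic. Both $\zeta$ and $\Re\Pi_0$ range over spaces of real dimension $2m$, so it is enough to show that the derivative is injective somewhere. If not, there is a nonconstant arc in the $\zeta$-polydisc along which $\Re\Pi_0$ is constant. Place this arc at the level $w=r>0$. By (i) and (\ref{tame}), its length in the metric $G$ tends to zero with $r$.

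For any smooth $2n$-form $\Xi$ on $X$, the derivative of $\int_Y\Xi$ in the direction $v$ is $\int_Y\iota(v)d\Xi$, and this is bounded by a fixed multiple of $|v|$. Letting $r\rightarrow0$, we find that the integral of $\Xi$ over $Y_{(0,\zeta)}$ is constant along the arc. So the cycle itself is constant. This is impossible, because $B$ maps finitely to the space of cycles.

(iii) The map $\Re\Pi_0$ takes its values in the image of $H^1(U,\R)$, and by (ii) these values fill an open set.\done

Let $B_\R$ be the part of $B$ over the real axis. By a {\it box} we mean an open subset of $B_\R$ formed from finitely many copies of $[0,\epsilon)\times Q$ joined along $\{0\}\times Q\subset B_*$, where $Q$ is a ball in $\R^{2m}$, such that
\begin{itemize}
\item each copy of $(0,\epsilon)\times Q$ lies in $P_\R$, and there are copies on both sides of $t_*$;
\item the segments $(0,\epsilon)\times\{q\}$ are trajectories of $V$, and on each copy $\vol_t$ is a constant multiple of Lebesgue measure on $Q$;
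\item all the submanifolds on the segments with a given $q$ are Hamiltonian isotopic.
\end{itemize}
Every point of $B_*\cap P$ lies in a box, by the coordinates $(t,\mu)$.

\begin{prop}
Almost every point of $D$ lies in a box.
\end{prop}
\pf By Proposition 4(iii), all the spaces $H^1(Y_b,\R)$ for $b\in N\cap P$ are identified with one quotient of $H^1(U,\R)$. By (i), $\Re\Pi$ extends to a continuous map from $N$ to this quotient. Take a point of $D$ at which the derivative in (ii) is invertible.

The set $N\cap B_\R$ lies over the $2k$ rays on which $w^k$ is real. Over each closed ray, the inverse function theorem with a continuous parameter shows that $(|w|,\Re\Pi)$ are coordinates near our point. They give $2k$ copies of $[0,\epsilon)\times Q$ with the first two properties of a box.

For the third, consider two segments ending at the same point $p=(0,\zeta)$. Adding a fixed closed form to every $\lambda_z$, we may suppose that $c(\zeta)=0$, so that $\Re\Pi=0$ on both segments. Take a point on each, very close to $p$, and join them by a path $b(s)$, $0\le s\le1$, which goes around $D$ and stays very close to $p$. The time $z(s)$ is complex along this path.

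The class $\Re\Pi(b(s))$ is small, and vanishes at $s=0,1$. By (iii) it is the restriction of a small closed 1-form $\eta_s$ on $U$, depending smoothly on $s$, with $\eta_0=\eta_1=0$. Put
$$\alpha=\Re\lambda_{t_*},\qquad\alpha_s=\Re\lambda_{z(s)}-\eta_s.$$
Then $d\alpha=\omega$, the form $\alpha_s$ is exact on $Y_{b(s)}$, and $\alpha_0=\alpha_1=\alpha$. Also $\alpha_s$ is as close to $\alpha$ as we please.

Apply Moser's argument to the straight line from $\alpha_s$ to $\alpha$. The vector fields involved are small, so on a fixed smaller neighbourhood of $K_\zeta$ their flows exist. They give embeddings $\rho_s$ into $U$ such that $\rho_s^*\alpha-\alpha_s$ is exact, and $\rho_0$, $\rho_1$ are the inclusion. Hence $\alpha$ is exact on each $\rho_s(Y_{b(s)})$. These submanifolds form a path of $\omega$-Lagrangians with constant flux, that is, a Hamiltonian isotopy from $Y_{b(0)}$ to $Y_{b(1)}$.\done

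It remains to see that the trajectories do not concentrate on the points we have left out.

\begin{prop}
Suppose that almost every point of every component of $B_*$ lies in a box. Then, for $s\ne t_*$ close to $t_*$, almost every trajectory starting in $M_s$ reaches $B_*$ along a segment of a box.
\end{prop}
\pf Let $S\subset B_*$ be the compact set of points which lie in no box. Let $f:B\rightarrow[0,1]$ be continuous and equal to 1 near $S$. The fibres $Z_z$ of $Z\rightarrow\Delta$, counted with multiplicities, vary continuously as currents. So Proposition 1 and (\ref{theta}) give
$$\limsup_{t\rightarrow t_*}\int_{M_t}f\,d\vol_t\le C\int_{Z_{t_*}}f\,\Theta.$$
Each component of $Z_{t_*}$ has dimension $m+nm$, and the fibres of $Z\rightarrow B$ have dimension at most $nm$. Each component therefore maps onto a component of $B_*$, and the inverse image of $S$ has measure zero in it. By shrinking the support of $f$ we can make the right hand side less than any given $\delta>0$.

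The closure of $\{f<1\}$ meets $B_*$ in a compact set covered by boxes. Since $B$ is proper over $\Delta$, every point of $M_t$ with $f<1$ lies in a box when $t$ is close enough to $t_*$. By Theorem 1 the flow from $M_s$ to $M_t$, for $t$ between $s$ and $t_*$, is defined almost everywhere and preserves measure. The trajectories which enter no box thus have measure at most $\delta$.\done

We can now prove the main result.

\begin{theorem}
Let $\sigma_t$, $t\in T$, be an admissible path for $L$, and let $E\subset T$ be the discrete set of Theorem 1. Let $T'\subset T$ be an interval which contains $t_0$, and which contains no wall except possibly $t_0$. Then for almost every $Y\in M_{t_0}$ there is a continuous family of complex Lagrangian cycles $Y_t$ in $(X,\sigma_t)$, $t\in T'$, with $Y_{t_0}=Y$, such that $Y_t$ is a smooth submanifold Hamiltonian isotopic to $Y$ for every $t\in T'\setminus E$.

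If $\omega$ is generic for $L$ we may take $T'=T$. If $b_1(L)=0$ the conclusion holds for every $Y\in M_{t_0}$.
\end{theorem}
\pf Cover $M_{t_0}$ by countably many open sets on which the flow exists for a short time. This takes us off $E$, and by Theorem 1 almost every trajectory continues up to the next point $t_*$ of $E$.

If $t_*\in T'$, then $t_*$ is not a wall. Almost every point of $B_*$ lies in a box: this is clear on the components which meet $P$, and is Proposition 5 on the others. By Proposition 6, almost every trajectory reaches $B_*$ through a box. We continue it along a segment with the same endpoint on the other side of $t_*$. The resulting path of cycles is continuous, and its Hamiltonian class is unchanged.

Countably many boxes suffice, and the passage through each takes null sets to null sets in both directions. So for almost every trajectory all these continuations survive up to the following point of $E$, and we can repeat the argument. A compact subinterval of $T'$ contains only finitely many points of $E$, and we discard only countably many null sets in all. Earlier times are treated in the same way.

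Finally, a generic $\omega$ has no walls, and if $b_1(L)=0$ then $\vol_{t_0}$ is counting measure.\done

\noindent{\bf Remark:} If every component of $B_*$ meets $P$, we need only the boxes inside $P$, and the argument shows that $t_*$ is regular whatever the Picard number. So $E$ contains only times at which a whole component of the space of cycles is singular.

\section{Uniqueness}

We show next that the representative found in Theorem 2 is the only one. The argument is that of Thomas and Yau \cite{TY} (see also \cite{Im}), together with the observation of Solomon and Verbitsky \cite{SV} that a generic phase removes all holomorphic discs. We give the details because we assume neither a spin structure nor a generic phase.

We use the following fact from Floer theory. Let $Y$ be a compact graded Lagrangian in a compact symplectic manifold, and suppose that for some compatible almost complex structure there is no nonconstant holomorphic sphere, and no nonconstant holomorphic disc with boundary on $Y$. If $\psi$ is Hamiltonian and $\psi(Y)$ is transverse to $Y$, then the number of intersection points of degree $j$ is at least $\dim H^j(Y,\Z/2)$. This is the theorem of Chekanov \cite{Ch}, \cite{Oh} when the bubbling threshold is infinite. It is usually stated for the sum over $j$. Its proof factors the identity of the cohomology of $Y$ through the span of the intersection points by maps which count solutions of index zero, and these maps preserve the degree.

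\begin{theorem}
Let $Y,Y'$ be complex Lagrangian submanifolds for an irreducible structure $\sigma$. If they are Hamiltonian isotopic for $\omega=\Re\sigma$, then $Y=Y'$.
\end{theorem}
\pf By Yau's theorem $\sigma=\omega+i\omega_2$ for a hyperk\"ahler triple $(\omega,\omega_2,\omega_3)$. Let $J$ be the complex structure with K\"ahler form $\omega$. Both $Y$ and $Y'$ are special Lagrangian, with the same phase, for the $J$-holomorphic volume form $(\omega_2+i\omega_3)^n$.

Assume first that no period of $\sigma$ on $H_2(X,Y;\Z)$ is real and nonzero. The form $\omega_2$ vanishes on $J$-holomorphic curves, so there are no nonconstant spheres or discs. Consequently, any transverse pair of Hamiltonian images of $Y$ has two intersection points whose degrees differ by $2n$.

Suppose that $Y\ne Y'$. The set $S$ of points where they meet with equal tangent spaces is a proper closed subset of $Y$. So there is a function $u$ on $Y$ whose Laplacian is 1 near $S$. Extend $u$ to $X$, and let $Y_\epsilon$ be the image of $Y$ under its Hamiltonian flow for a small time $\epsilon>0$. A further arbitrarily small Hamiltonian perturbation makes $Y_\epsilon$ transverse to $Y'$.

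The degree of an intersection point is
$$\frac1\pi(\phi_1+\dots+\phi_{2n})+O(\epsilon),$$
where $\phi_j\in(0,\pi)$ are the angles between the two tangent planes \cite{TY}. It therefore lies between 0 and $2n$. The extreme values occur only where the planes are nearly equal, and hence only near $S$.

Cover $S$ by finitely many holomorphic Darboux charts in which $Y$ is the zero section. In such a chart $Y'$ is the graph of $df$, with $f$ the real part of a holomorphic function, and $Y_\epsilon$ is the graph of $dg$. With the appropriate sign convention for the flow, $g=\epsilon u+O(\epsilon^2)$ in $C^2$. The two extreme degrees correspond to the local maxima and the local minima of $g-f$. But $f$ is harmonic for the K\"ahler metric of $Y$, so the Laplacian of $g-f$ is $\epsilon+O(\epsilon^2)$. One of the two extreme degrees therefore never occurs, which is a contradiction.

In general, the assumption on periods holds for $e^{i\theta}\sigma$ for all but countably many $\theta$. Choose a time-dependent Hamiltonian function whose flow for $\omega$ takes $Y$ to $Y'$. Its flow for $\omega_\theta=\Re(e^{i\theta}\sigma)$ takes $Y$ to an $\omega_\theta$-Lagrangian which tends to $Y'$ as $\theta\rightarrow0$. The flux for $\omega_\theta$ is a local coordinate on the moduli space of $Y'$, uniformly for small $\theta$. So this Lagrangian is $\omega_\theta$-Hamiltonian isotopic to a complex Lagrangian $Y'_\theta$, with $Y'_\theta\rightarrow Y'$. By the first case $Y'_\theta=Y$ for a sequence $\theta\rightarrow0$, and so $Y'=Y$.\done

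Together, existence and uniqueness compare the moduli spaces at different times.

\begin{theorem}
Let $s,t\in T\setminus E$, with no wall between them. Then Hamiltonian isotopy defines a bijection between open subsets of full measure in $M_s$ and $M_t$. This bijection preserves the flat connections, the integral lattices and the volumes.
\end{theorem}
\pf Suppose that a Hamiltonian diffeomorphism takes $Y\in M_s$ to $Y'\in M_t$. It identifies their Weinstein neighbourhoods and their integral cohomology. A point of $M_s$ near $Y$ is then Hamiltonian isotopic to the point of $M_t$ near $Y'$ with the corresponding flux. So the points which have a partner form open sets, and by Theorem 3 the partner is unique. The resulting bijection is integral linear in the coordinates $\mu$. The two open sets have full measure by Theorem 2, applied at $s$ and at $t$.\done

\section{Special Lagrangian submanifolds}

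Regard a hyperk\"ahler triple $(\omega,\omega_2,\omega_3)$ as a Calabi--Yau structure, with K\"ahler form $\omega$ and holomorphic volume form
$$\Omega=\frac{1}{n!}(\omega_2+i\omega_3)^n.$$
So far we have varied it subject to the condition that $\omega_2$ is exact on $L$. When the restriction $H^2(X,\R)\rightarrow H^2(L,\R)$ has rank one, this condition merely fixes the phase of $\Omega$. Examples of rank one include every complex Lagrangian with $b_2=1$, and the surface of lines on a smooth hyperplane section of a cubic fourfold \cite{V}.

\begin{theorem}
Let $(\omega,\omega_2(t),\omega_3(t))$, $t\in T$, be a smooth path of hyperk\"ahler structures on $X$ with holonomy $Sp(n)$ and with real analytic periods. Let $L$ be special Lagrangian at one time. Suppose that $H^2(X,\R)\rightarrow H^2(L,\R)$ has rank one, that $\omega$ is generic for $L$, and that $\int_L\Omega_t\ne0$ for all $t$. For small $c\in H^1(L,\R)$, let $L_c$ be a nearby Lagrangian with flux $c$.

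Then there is a closed discrete set $E\subset T$ with the following property. For almost every small $c$ and every $t\notin E$, the Hamiltonian isotopy class of $L_c$ contains exactly one special Lagrangian submanifold for $\Omega_t$. If $b_1(L)=0$, this holds for $L$ itself.
\end{theorem}
\pf Let $e$ span the image of $H^2(X,\R)$ in $H^2(L,\R)$. The class of $\omega_2+i\omega_3$ restricts to $a(t)e$, where $a$ is real analytic and, since $\int_L\Omega_t\ne0$, nowhere zero. Rotating the pair $(\omega_2,\omega_3)$ through an analytic angle, we can make $a$ purely imaginary. Then $\sigma_t=\omega+i\omega_2(t)$ is an admissible path for $L$.

A complex Lagrangian for $\sigma_t$ is special. Conversely, let $Y$ be special Lagrangian and isotopic to $L$. Since $\omega_2$ is exact on $Y$, its volume is
$$\Big|\int_Y\Omega_t\Big|=\frac1{n!}\Big|\int_Y\omega_3^n\Big|.$$
By Wirtinger's inequality $Y$ is complex for the structure with K\"ahler form $\omega_3$. The restriction of $\sigma_t$ to $Y$ is then holomorphic and exact, and so zero. Thus the special Lagrangians in question are precisely the complex Lagrangians, and the result follows from Theorems 2 and 3.\done

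For torus fibrations no condition on $\omega$ is needed, and there are no exceptional times.

\begin{theorem}
Let $\sigma_t$ be an admissible path for $L$. Suppose that each $(X,\sigma_t)$ has a holomorphic Lagrangian fibration $f_t$ over a projective base, whose smooth fibres are isotopic to $L$. Then for any $s,t\in T$, almost every fibre of $f_s$ is Hamiltonian isotopic to exactly one smooth fibre of $f_t$. The induced map is an isomorphism of integral affine manifolds between open subsets of full measure in the two bases.
\end{theorem}
\pf Here $L$ is a torus, so $m=n$. Fix $t_*$, and let $\ell$ be the pull-back by $f_{t_*}$ of an ample class. A cycle in $B_*$ is homologous to a fibre, so the integral of $\ell\,h_{t_*}^{n-1}$ over it is zero, and each of its components is contracted by $f_{t_*}$. It is connected, being a limit of connected cycles, and so lies in one fibre.

All fibres have dimension $n$ \cite{Ma}, so each carries only finitely many effective $n$-cycles of class $[L]$. A component of $B_*$ has dimension $n$, and must therefore contain a cycle in a smooth fibre. That cycle is the fibre itself, so the component meets $P$. By the remark after Theorem 2, $E$ is empty. The same count shows that almost every point of $M_t$ is a smooth fibre of $f_t$. Now apply Theorem 4.\done

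\noindent{\bf Remarks:}

\noindent 1. The genericity of $\omega$ is a mild restriction. By Voisin's theorem, any complex Lagrangian $L$ has an arbitrarily small deformation, together with $X$, after which the only rational classes annihilated by $\sigma$ are those from $L$. The form $\Re(e^{i\theta}\sigma)$ is then generic for $L$ for all but countably many $\theta$.
\vskip .15cm
\noindent 2. The walls and the null sets are both visible on a K3 surface. When the Picard number jumps, a smooth rational curve can break into two, which is the type of wall-crossing studied in \cite{T}. In an elliptic fibration the nodal fibres move along straight lines in the base \cite{KS}, and the trajectories which they meet are the ones discarded in Theorem 6.
\vskip .15cm
\noindent 3. Two questions are left open. We do not know whether $E$ can contain a time which is not a wall. Nor do we know whether, in general, the discarded trajectories are only those along which $\omega$ has an extra rational relation among its periods on $H_2(X,Y;\Z)$. The estimate of Proposition 3 is an average over the moduli space, and it does not identify them.

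\end{document}
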